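# A short proof of the Swiss-cheese Deligne conjecture for homotopy affine actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefel, Livernet and Quesney proved that the operad $\mathcal{RB}$ of relative braces acts on the deformation complex of a homotopy affine action, and that $\mathcal{RB}$ is weakly equivalent over $\mathbb Z$ to the chains of the Swiss-cheese operad. We give a short, self-contained proof. Both operads are compared with one operad of posets, whose elements are pairs of partial orders. Each pair determines a convex set of disc configurations and a complex of forests. That complex has the homology of a point because the places where a leaf can be added to a forest form an interval.

## 1. Introduction

Let $\mathcal{SC}_2$ be the Swiss-cheese operad in Kontsevich's version, which allows operations with open output and only closed inputs. Let $(\mathbf{sc}_1)_\infty$ be the operad of homotopy affine actions, that is, of $A_\infty$-morphisms $A\to V\rtimes\operatorname{End}(V)$. We reprove the main theorem of [HLQ, §3.2 and §4.4]. All definitions are recalled below.

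**Theorem.**

(a) *The dg operad $\mathcal{RB}$ acts on the deformation complex $\operatorname{Def}(\mathcal P,\eta)$ of every morphism $\eta:(\mathbf{sc}_1)_\infty\to\mathcal P$ of nonsymmetric two-coloured dg operads.*

(b) *There is a zigzag of quasi-isomorphisms of symmetric two-coloured dg operads over $\mathbb Z$ between $\mathcal{RB}$ and $C_*(\mathcal{SC}_2;\mathbb Z)$.*

**Previous results.** The difficult part is (b), and the only proof I know is the original one. It has two stages.

1. In [HLQ, §4], $\mathcal{RB}$ is compared with a relative surjection operad $\mathcal{RS}$. This uses cells assembled from associahedra and cyclohedra, an analysis of their intersections, and the nerve theorem.
2. Quesney [Q] compares $\mathcal{RS}$ with the Swiss-cheese operad. This uses a relative lattice path operad, its condensation, and a relative complete graph operad.

The closed-colour part of the theorem is the $A_\infty$ Deligne conjecture, proved in [KS] and [KaS]; see [MS] for the associative case. Campos and Willwacher [CW] give what they call the arguably shortest proof of that part. It works in characteristic zero. It takes as input the homology of the brace operad (see [DW2]) and a bimodule of semialgebraic chains from [W]. The Swiss-cheese theorems of [DTT] and [DL] concern other operads, acting on an algebra together with its Hochschild object.

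**What is new.** We construct directly a zigzag
$$\mathcal{RB}\ \xleftarrow{\sim}\ E\ \xrightarrow{\sim}\ C_*(K)\ \xleftarrow{\sim}\ E'\ \xrightarrow{\sim}\ C_*(\mathcal{SC}_2),$$
where $K$ is an operad of finite posets. It replaces both stages above. The new step is to index subcomplexes of $\mathcal{RB}$ itself by the same posets that index convex open sets of discs, and to compute their homology by deleting one leaf (Lemma 4). This needs no polytopes, no cofibrancy conditions, and no prior knowledge of the homology of either operad. No result of [HLQ] or [Q] is used, and the closed-colour case is proved at the same time.

**Borrowed ideas.** Comparing operads through contractible pieces indexed by an operad of posets is Berger's method [B]. Our conditions on forests are relatives of the complete graph conditions in [B, Q]. Covers of configuration spaces indexed by tuples of partial orders appear in [WG, PZ], and convex sets of little cubes appear in [S, §5]. Induction by forgetting a label is classical in this subject; compare [KS, MS]. Part (a) uses the braces of [GV] and operadic twisting [W, DW1].

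**Conventions.** Differentials have degree $-1$, and the Koszul sign rule applies. The colours are $c$ (closed) and $o$ (open). A component $X(I;\chi)$ of an operad is indexed by a finite set of labels $I=I_c\sqcup I_o$ and an output colour $\chi$, with $I_o=\varnothing$ if $\chi=c$. Unless stated otherwise, $I\ne\varnothing$. We write $\underline{\mathbb Z}$ for the operad with $\mathbb Z$ in every component, and $C_*$ for normalized chains of a space or of the nerve of a poset.

We use four standard facts.

- The shuffle map makes $C_*$ take operads to dg operads.
- Order-preserving maps $f\le g$ of posets induce homotopic maps of nerves.
- For an open cover of a space, the subcomplex spanned by simplices lying in some member of the cover computes its homology [H, Proposition 2.21].
- A map of complexes with exhaustive, bounded below, increasing filtrations is a quasi-isomorphism if it is one on the graded pieces.

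## 2. The operad of relative braces

A *forest with output $c$* is a planar rooted tree whose vertices are all *round*. A *forest with output $o$* is a nonempty word of planar rooted trees whose roots are *square* and whose other vertices are round. Roots are drawn at the bottom. Every round vertex has an edge below it; for a round root this is the *root edge*. A word of $r$ trees has $r+1$ *gaps*, including its two ends.

A forest on $I$ has $I_c$ injected into its round vertices and $I_o$ into its square vertices. The unlabelled vertices are called *neutral* and have degree $-1$. A forest is *oriented* by ordering its neutral vertices, and a reordering multiplies it by the sign of the permutation.

Let $k_v$ be the number of children of a vertex $v$. Put $\ell_v=0$ if $v$ is labelled, $\ell_v=2$ if it is neutral and round, and $\ell_v=1$ if it is neutral and square. A forest is *stable* if $k_v\ge \ell_v$ for all $v$. In particular, all leaves of a stable forest are labelled.

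**Composition.** A vertex $v$ has $k_v+1$ *corners*: before, between and after its children. Walking around a forest from left to right orders all its corners.

Let $v$ be a vertex of $W$. Let $Y$ be a forest with output $c$ if $v$ is round, and with output $o$ if $v$ is square. A *substitution* of $Y$ for $v$ replaces $v$ by $Y$ and grafts the subtrees above $v$, in their order, onto a weakly increasing sequence of corners of $Y$.

The composite $W\circ_iY$ is the sum of all substitutions of $Y$ for the vertex labelled $i$. The neutral vertices of $W$ are placed before those of $Y$. The terms are the forests containing $Y$ that give $W$ when $Y$ is contracted to a vertex. The operad axioms follow, since such contractions can be performed in stages.

We obtain a graded operad $\mathcal F$ spanned by all forests, in which we allow $I=\varnothing$. The stable forests span a suboperad $\mathcal R$.

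**Differential.** A *splitting* of $v$ is a substitution for $v$ of a forest with two vertices. One of them, the *old* vertex, has the shape of $v$ and takes over its label or its place in the orientation. The other, the *new* vertex, is neutral and is put first in the orientation. The splitting has sign
$$
\begin{cases}+&\text{if the new vertex is above or to the right of the old one,}\\ -&\text{if it is below or to the left of the old one.}\end{cases}\tag{1}
$$
If both vertices are neutral and have the same shape, either can be called new. Exchanging the names changes both the orientation and the sign (1). It therefore gives the same element, which we count once.

For stable $W$, let $dW$ be the signed sum of its stable splittings.

To put this in formulas, write $\mu$ and $\gamma$ for a neutral round and a neutral square vertex. Write $u\{z_1,\dots,z_k\}$ for a vertex $u$ with children $z_1,\dots,z_k$, and use juxtaposition for words. With neutral vertices ordered as written, the splittings are the substitutions
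$$
\begin{aligned}
z&\mapsto z\{\mu\}-\mu\{z\},&\qquad \mu&\mapsto-\mu\{\mu\},\\
r&\mapsto r\{\mu\}+r\gamma-\gamma r,& \gamma&\mapsto-\gamma\{\mu\}-\gamma\gamma,
\end{aligned}\tag{2}
$$
where $z$ is a labelled round vertex and $r$ a labelled square vertex. These are the four rules of [HLQ, §3.1], where $\mathcal R$ is called $\Lambda_c\mathcal{RB}$. We check in Section 3 that $(\mathcal R,d)$ is a dg operad.

Here $\Lambda_c$ is suspension in the closed colour: an $\mathcal{RB}$-algebra $(A,M)$ is the same as an $\mathcal R$-algebra $(sA,M)$. Thus each complex $\mathcal{RB}(I;\chi)$ is a shift of $\mathcal R(I;\chi)$, and the operad structures agree up to signs. The degree of a forest in $\mathcal{RB}$ is
$$
\deg W=|I_c|-\delta_{\chi,c}-\#\{\text{neutral vertices}\}=\sum_v(k_v-\ell_v)\ \ge 0. \tag{3}
$$

## 3. The action

Let $Q$ be a nonsymmetric two-coloured dg operad, possibly with nullary operations. Put
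$$L=\prod_{n\ge0} Q(c^n;c),\qquad M=\prod_{n\ge0} Q(c^n;o)\times\prod_{n\ge0} Q(c^n,o;o).$$
On $L\oplus M$, let $u\circ v=\sum_i u\circ_i v$, summed over the inputs of the appropriate colour. Let $[-,-]$ be its graded commutator. A *Maurer–Cartan element* is an element $\eta=\eta_c+\eta_o$ of degree $-1$ with $d_Q\eta+\eta\circ\eta=0$.

The operator $\delta=d_Q+[\eta,-]$ is triangular. Call its diagonal entries $\delta_c$ on $L$ and $\delta_o$ on $M$. Its remaining entry is $z\mapsto\eta_o\circ z$.

By definition of the cobar construction $(\mathbf{sc}_1)_\infty$, a morphism $(\mathbf{sc}_1)_\infty\to\mathcal P$ gives a Maurer–Cartan element for $Q=\Lambda_c\mathcal P$, with nullary operations discarded. The deformation complex is $(L\oplus M,\delta)$. As in [HLQ], part (a) means that $\mathcal R$ acts on its closed and open parts.

**Proposition 1.** *$(\mathcal R,d)$ is a dg operad. For every $Q$ and $\eta$ as above, it acts on the pair $((L,\delta_c),(M,\delta_o))$. The forest $\gamma\{z\}$ acts as the remaining entry of $\delta$.*

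*Proof. Step 1: all forests act.* Put the arguments at the labelled vertices, and put $\eta_c$ and $\eta_o$ at the neutral round and square vertices. Insert the children of each vertex, in order, into distinct closed inputs of that vertex, summing over all ways to do so. Insert each root after the first into the open input of the preceding root; the result is zero if there is no such input. Each component of the result is a finite sum.

An open input always comes last. So the unused closed inputs are met in their order as one walks through the corners of the forest. Inserting further elements into those inputs is therefore described by substitution. Hence $\mathcal F$ acts on $(L,M)$.

*Step 2: twisting.* The operad $\mathcal F$ is obtained from the forests without neutral vertices by freely adjoining the constants $\mu$ and $\gamma$. Let $d_0$ be the derivation that vanishes on forests without neutral vertices and acts on $\mu,\gamma$ by (2).

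In any $\mathcal F$-algebra, put $\eta=\mu+\gamma$ and
$$(z+r)\circ(z'+r')=z\{z'\}+r\{z'\}+rr',$$
where $z,z'$ are closed and $r,r'$ are open. For $(L,M)$ this agrees with the earlier notation, and (2) says that $d_0\eta=-\eta\circ\eta$. The substitution rule gives
$$(u\circ v)\circ w-u\circ(v\circ w)=t(u,v,w)+(-1)^{|v||w|}t(u,w,v),$$
where $t(u,v,w)=u\{v_c,w_c\}+u_o\{v_c\}\,w_o$. Consequently
$$(u\circ\eta)\circ\eta=u\circ(\eta\circ\eta),\qquad [\eta,[\eta,u]]=[\eta\circ\eta,u].$$

The first identity, with $u=\eta$, gives $d_0^2=0$. The second shows that adding $[\eta,-]$ to the differential of any dg $(\mathcal F,d_0)$-algebra gives an operator of square zero. The diagonal entries of $[\eta,-]$ are the unary operations
$$a_c=\mu\{z\}-z\{\mu\},\qquad a_o=\gamma r-r\gamma-r\{\mu\}.$$
Taking free algebras, we get $d_0a+a\circ_1a=0$ in each colour. Therefore
$$DW=d_0W+a\circ_1W-(-1)^{|W|}\sum_iW\circ_ia$$
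is a derivation of $\mathcal F$ of square zero.

By the Maurer–Cartan equation, $(\mathcal F,d_0)$ acts on $(L,M)$ with differential $d_Q$. By the formula for $D$, the operad $(\mathcal F,D)$ then acts on $(L,M)$ with differential $d_Q+a=(\delta_c,\delta_o)$.

*Step 3: $D=d$ on stable forests.* By (2), $DW$ is $a\circ_1W$ plus the signed sum of all splittings of $W$. Suppose $W$ is stable. Every term of $a\circ_1W$ is unstable, and every unstable term of $DW$ has exactly one vertex violating stability. Put that vertex first in the orientation. By (1), these terms cancel in pairs:

| Offending neutral vertex | Sign $+$ comes from | Sign $-$ comes from |
|---|---|---|
| round leaf in a corner of $v$ | splitting $v$ | $a\circ_1W$ |
| round vertex subdividing an edge | splitting the lower end ($a\circ_1W$ for the root edge) | splitting the upper end |
| childless square in a gap | splitting the root on its left ($a\circ_1W$ if none) | splitting the root on its right ($a\circ_1W$ if none) |

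What remains is $dW$. ∎

This proves part (a). A special case supplies the augmentation needed for part (b).

**Lemma 2.** *There is a morphism of dg operads $\varepsilon:\mathcal{RB}\to\underline{\mathbb Z}$ with $\varepsilon(W)=\pm1$ for every forest of degree $0$.*

*Proof.* Let $Q$ be the endomorphism operad of $(\mathbb Ze,\mathbb Z)$, where $|e|=1$. Let $\eta$ have the two components $\eta_c(e,e)=e$ and $\eta_o(e,1)=1$. The Maurer–Cartan equation reads $e-e=0$ and $1-1=0$.

The nullary operation $e\in L$ and the identity $\mathrm{id}\in Q(o;o)\subset M$ are cycles, since
$$\delta_ce=\eta_c\circ_1e+\eta_c\circ_2e=0,\qquad \delta_o(\mathrm{id})=\eta_o-\eta_o=0.$$
Evaluate a stable forest $W$ on these cycles. Each vertex $v$ then carries an operation with exactly $\ell_v$ closed inputs. By (3), the result is $0$ if $\deg W>0$, and is $\pm e$ or $\pm\mathrm{id}$ if $\deg W=0$.

So $(\mathbb Ze,\mathbb Z\,\mathrm{id})$ is an $\mathcal R$-subalgebra with zero differential. Desuspending makes $(\mathbb Z,\mathbb Z)$ an $\mathcal{RB}$-algebra, and its structure morphism is $\varepsilon$. ∎

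## 4. Double orders

A *double order* on $I$ is a pair $\alpha=(H,V)$ of strict partial orders such that:

- any two distinct labels are comparable in at least one of $H$ and $V$;
- every open label is minimal for $V$.

Think of $H$ as "left of" and $V$ as "below". Let $K(I;\chi)$ be the set of double orders, ordered by inclusion of both relations.

Given orders $H$ on $I$ and $H'$ on $J$, define $H\circ_iH'$ on $(I\setminus\{i\})\sqcup J$ as follows. Two elements of $J$ are compared by $H'$. Any other two elements are compared by $H$, after collapsing $J$ to $i$. Applying this to both orders makes $K$ an operad of posets. Open labels remain minimal, because $J$ can contain an open label only if $i$ is open.

**Lemma 3.** *Let $X$ be a nonnegatively graded dg operad with a morphism $\varepsilon:X\to\underline{\mathbb Z}$ and a homogeneous basis of each component. For each $\alpha\in K(I;\chi)$, let $X_\alpha\subseteq X(I;\chi)$ be a subcomplex spanned by basis elements. Assume:*

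- **(A)** *The $X_\alpha$ are compatible with relabelling and contain the units in arity one. Moreover, $X_\alpha\circ_iX_\beta\subseteq X_{\alpha\circ_i\beta}$, and $X_\alpha\supseteq X_{\alpha'}$ whenever $\alpha\subseteq\alpha'$.*
- **(B)** *For each basis element $b$, the poset $K_b=\{\alpha: b\in X_\alpha\}$ is contractible.*
- **(C)** *Each map $\varepsilon:X_\alpha\to\mathbb Z$ is a quasi-isomorphism.*

*Then there are quasi-isomorphisms of dg operads $X\leftarrow E\to C_*(K)$.*

*Proof.* The componentwise tensor product $C_*(K)\otimes X$ is a dg operad. Consider its graded submodule
$$E=\bigoplus_{\sigma=(\alpha_0\subsetneq\dots\subsetneq\alpha_p)}\sigma\otimes X_{\alpha_p}\ =\ \bigoplus_b C_*(K_b)\otimes b.$$
The two descriptions agree by (A). Also by (A), $E$ is a dg suboperad, since every simplex in the composite of simplices ending at $\alpha$ and $\beta$ ends at $\alpha\circ_i\beta$. The augmentations of the two tensor factors give operad morphisms $E\to C_*(K)$ and $E\to X$.

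Filter the first map by $p$. On the graded pieces it is a sum of maps $X_{\alpha_p}\to\mathbb Z$, which are quasi-isomorphisms by (C).

Filter the second map by the degree of $b$. On the graded pieces it is a sum of maps $C_*(K_b)\to\mathbb Z$, which are quasi-isomorphisms by (B). ∎

We now apply Lemma 3 to discs and then to forests.

## 5. Discs

A point of $\mathcal{SC}_2(I;\chi)$ consists of centres $(x_i,y_i)$ and radii $r_i>0$ with $\sqrt{x_i^2+y_i^2}+r_i\le1$. If $\chi=o$, we also require $y_i\ge r_i$ for closed $i$ and $y_i=0$ for open $i$. Closed labels carry discs, open labels carry upper half-discs, and these must not overlap. Composition inserts a rescaled and translated configuration into a disc or half-disc.

For $\alpha=(H,V)$, let $U_\alpha$ be the open subset defined by
$$
x_i+r_i<x_j-r_j\quad\text{if } i\,H\,j,\qquad\quad y_i+r_i<y_j-r_j\quad\text{if } i\,V\,j. \tag{4}
$$
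Put $X_\alpha=C_*(U_\alpha)$ and $X=\sum_\alpha X_\alpha\subseteq C_*(\mathcal{SC}_2)$. Use the usual augmentation and the basis of nondegenerate simplices.

**(A)** Rescaling and translation preserve (4), and inserted discs lie inside the disc or half-disc they replace. Hence $U_\alpha\circ_iU_\beta\subseteq U_{\alpha\circ_i\beta}$. In particular, $X$ is a suboperad. The other requirements are immediate.

**(B)** Let $b$ be a simplex in some $U_\alpha$. Take all pairs $(i,j)$ for which the first inequality in (4) holds throughout $b$, and likewise for the second. These two relations form a double order, which is the greatest element of $K_b$.

**(C)** The inequalities (4) already prevent overlaps, and all the other conditions are convex. So $U_\alpha$ is convex. To see that it is nonempty, choose small $x_i$ increasing along $H$. Choose small positive $y_i$ increasing along $V$ for the closed labels, and $y_i=0$ for the open ones. Then choose sufficiently small radii.

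It remains to show that $X\to C_*(\mathcal{SC}_2)$ is a quasi-isomorphism. By the theorem on small simplices, $X(I;\chi)$ computes the homology of $U=\bigcup_\alpha U_\alpha$.

For $0<t\le1$, let $h_t$ multiply all radii by $t$. It preserves $U$, and it is homotopic to the identity as a self-map of the pair $(\mathcal{SC}_2(I;\chi),U)$. The centres in a configuration are distinct, so $h_t$ moves that configuration into $U$ once $t$ is small. The open sets $h_t^{-1}(U)$ increase as $t\to0$, so a single $t$ works for any given compact set. Thus every relative cycle is homologous to a chain in $U$, and $H_*(\mathcal{SC}_2(I;\chi),U)=0$.

Lemma 3 now gives quasi-isomorphisms of dg operads
$$C_*(K)\xleftarrow{\sim}E'\xrightarrow{\sim}C_*(\mathcal{SC}_2).\tag{5}$$

## 6. Forests

Let $W$ be a stable forest on $I$. For distinct labels $i,j$, write $i\,V_W\,j$ if $i$ is an ancestor of $j$. Write $i\,H_W\,j$ if $i$ is to the left of $j$, meaning that all corners of $i$ precede all corners of $j$. Any two distinct labels are comparable in exactly one of these orders. Open labels are roots, so $(H_W,V_W)$ is a double order.

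Call $W$ *compatible* with $\alpha=(H,V)$ if
$$H\subseteq H_W\qquad\text{and}\qquad V_W\subseteq V.$$
Let $\mathcal{RB}_\alpha$ be the span of the compatible forests. We check the hypotheses of Lemma 3, using the augmentation of Lemma 2.

**(A)** Consider a substitution of $Y$ for a vertex of $W$. Relations between vertices of $Y$ do not change. For two vertices with distinct images in $W$, the substitution never destroys a relation "left of" and never creates a relation "ancestor of". Hence
$$
\begin{aligned}
&H_Z\supseteq H_W\circ_iH_Y, &&V_Z\subseteq V_W\circ_iV_Y &&\text{for each term $Z$ of } W\circ_iY,\\
&H_Z\supseteq H_W, &&V_Z\subseteq V_W &&\text{for each term $Z$ of } dW.
\end{aligned}
$$
So the $\mathcal{RB}_\alpha$ are subcomplexes and respect composition. They clearly respect units and relabelling.

Now suppose $(H,V)\subseteq(H',V')$ and $W$ is compatible with $(H',V')$. Then $H\subseteq H_W$. If $i\,V_W\,j$, then $i,j$ are incomparable in $H$, so they are comparable in $V$. Since $i\,V'j$ and $V\subseteq V'$, we get $i\,V\,j$. Thus $W$ is compatible with $(H,V)$.

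**(B)** The inclusions
$$(H,V)\ \subseteq\ (H_W,V)\ \supseteq\ (H_W,V_W)$$
connect the identity of $K_W$ to a constant map through order-preserving self-maps. So $K_W$ is contractible.

**(C)** This is the following lemma.

**Lemma 4.** *For every double order $\alpha=(H,V)$, the map $\varepsilon:\mathcal{RB}_\alpha\to\mathbb Z$ is a quasi-isomorphism.*

*Proof.* It suffices to show that the homology of $\mathcal{RB}_\alpha$ is $\mathbb Z$, concentrated in degree $0$. Indeed, $\mathcal{RB}_\alpha$ then contains a forest of degree $0$. By Lemma 2, $\varepsilon$ is surjective on $H_0$, hence bijective.

We use induction on $|I|$. If $|I|=1$, the only stable forest is $z$, $r$ or $\gamma\{z\}$, according to the colours. If there are no closed labels, the stable forests are words of labelled square vertices. In that case $H$ is total, so exactly one word is compatible. All these forests have degree $0$.

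Otherwise, choose a closed label $m$ that is maximal for $V$. One exists because open labels are minimal. In a compatible forest, $m$ has no labelled descendant, so it is a leaf. Let $\alpha'$ be the restriction of $\alpha$ to $I\setminus\{m\}$.

*Step 1: the ways to add a leaf.* Take a stable forest on $I$ in which $m$ is a leaf. Delete $m$. If its parent now violates stability, remove the parent too, putting its remaining child, if any, in its place. This gives a stable forest $W$ on $I\setminus\{m\}$, with the same relations among the remaining labels.

Conversely, the original forest is obtained from $W$ in exactly one of the following ways.

- Attach $m$ in a corner.
- Choose the left or right side of an edge. Subdivide the edge by a neutral round vertex, and attach $m$ to it on that side.
- Insert the tree $\gamma\{m\}$ in a gap.

Call the sides of edges and the gaps *slots*. As one walks around $W$, slots and corners alternate, beginning and ending with a slot. List the resulting forests in this order:
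$$S_0,\ T_1,\ S_1,\ \dots,\ T_N,\ S_N.$$
The $S_k$ are of *slot type* and the $T_k$ are of *corner type*.

Orient $T_k$ like $W$. Orient $S_k$ by putting the parent of $m$ before the neutral vertices of $W$. Finally, multiply $S_k$ by $-1$ if its slot is the right side of an edge.

*Step 2: the compatible ways form an interval.* A forest in this list is compatible with $\alpha$ if and only if $W$ is compatible with $\alpha'$ and the place of insertion lies

- after all corners of every $i$ with $i\,H\,m$, and
- before all corners of every $j$ with $m\,H\,j$.

The condition on ancestors of $m$ is then automatic. An ancestor $i$ is incomparable with $m$ in $H$, so $i\,V\,m$ by the maximality of $m$.

Suppose $W$ is compatible with $\alpha'$. If $i\,H\,m$ and $m\,H\,j$, then $i\,H\,j$, so all corners of $i$ precede all corners of $j$. The compatible forests over $W$ therefore form a nonempty interval
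$$S_a,\ T_{a+1},\ \dots,\ T_b,\ S_b\qquad(a\le b).$$

*Step 3: the differential of $T_k$.* We claim that
$$dT_k=S_k-S_{k-1}+(\text{forests of corner type}).\tag{6}$$

Let $v$ be the parent of $m$ in $T_k$. A term of slot type can only come from a splitting of $v$ that gives $m$ a neutral parent with the least permitted number of children. Regard that parent as the new vertex. There are exactly two such splittings. They move $m$ to the slot just before its corner or to the slot just after it. Rule (1) gives their signs:

| Slot | Position of the new vertex | Term |
|---|---|---|
| right side of the edge to the preceding child | above $v$ | $-S_{k-1}$ |
| no preceding child: left side of the edge below $v$, or the gap left of $v$ | below or left of $v$ | $-S_{k-1}$ |
| left side of the edge to the following child | above $v$ | $+S_k$ |
| no following child: right side of the edge below $v$ | below $v$ | $+S_k$ |
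| no following child: the gap right of $v$ | right of $v$ | $+S_k$ |

The first and fourth rows include the extra sign for right sides from Step 1. This proves (6).

*Step 4: deleting the leaf.* Define
$$p:\mathcal{RB}_\alpha\to\mathcal{RB}_{\alpha'},\qquad p(S_k)=W,\quad p(T_k)=0.$$
This map preserves the degree (3), and it is surjective by Step 2.

We check that $pd=-dp$, with $d$ as defined in Section 2. By (6), $p\,dT_k=0$. In $S_k$, neither $m$ nor its parent has a stable splitting. Every other vertex has the same type and number of children as in $W$, and hence the same stable splittings. These splittings commute with deleting $m$ and its parent, and they leave the position of $m$ at its parent unchanged. Their new vertex precedes the parent of $m$ in the orientation, so $p\,dS_k=-dW$.

The kernel of $p$ has a basis consisting of the elements $T_k$ and $S_k-S_{k-1}$, for all compatible $W$ and all $a<k\le b$. By (6), the elements $T_k$ and $dT_k$ also form a basis. So the kernel is acyclic, and $p$ induces an isomorphism on homology. This completes the induction. ∎

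Lemma 3 now gives quasi-isomorphisms $\mathcal{RB}\xleftarrow{\sim}E\xrightarrow{\sim}C_*(K)$. Together with (5), this proves part (b) of the Theorem. ∎

## 7. Two remarks

**Coefficients.** All complexes in the zigzag are free over $\mathbb Z$ and nonnegatively graded. The maps therefore remain quasi-isomorphisms after tensoring with any commutative ring.

**Other models of $\mathcal{SC}_1$.** Over a field of characteristic zero, [HLQ] also states the result for operads under any $\mathcal O$ weakly equivalent to $C_*(\mathcal{SC}_1)$. The deformation complex is then formed by restricting along a quasi-isomorphism $(\mathbf{sc}_1)_\infty\to\mathcal O$, so the Theorem covers this case too.

Such a quasi-isomorphism exists for a standard reason. The path components of $\mathcal{SC}_1$ are contractible, so $C_*(\mathcal{SC}_1)\simeq\mathbf{sc}_1:=H_0(\mathcal{SC}_1)$. The components of $(\mathbf{sc}_1)_\infty$ are components of the nonsymmetric $A_\infty$ operad:

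- the component $(c^n;c)$ is $A_\infty(n)$;
- the component $(c^n,o;o)$ becomes $A_\infty(n+1)$ on forgetting colours;
- the component $(c^n;o)$ becomes $(c^n,o;o)$ on adding an open input to the topmost generator with open output.

Each has the homology of a point. Thus the quasi-free operad $(\mathbf{sc}_1)_\infty$ is a cofibrant resolution of $\mathbf{sc}_1$, and so it maps to $\mathcal O$ by a quasi-isomorphism.
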